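# Provably Near-Optimal Frequency Tracking of Free Spin Precession Signals Above and Below the Phase-Locking Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how accurately a randomly drifting Larmor frequency can be recovered from a decaying spin precession signal. An extended Kalman smoother (EKS) was recently found in simulations to roughly halve the error of block-wise least-squares fits, although it loses to them at very small drift. Here we compare against all possible estimators, without linearizing the signal model.

For a phase-locked smoother we prove an explicit error bound at every instant of a finite record, including the case of zero drift. For the parameters of a published ³He magnetometer, its root mean squared error is within 0.6% of the smallest possible value, up to an additive 0.13 µHz. Its uncertainty intervals have their nominal coverage to within two percentage points.

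We also determine the smallest possible error, up to universal constants, for signals too weak for phase locking. The mean squared error then scales as $D^2/\mathrm{SNR}^4$, where $D$ is the frequency diffusion constant. It exceeds the Bayesian Cramér–Rao bound by an unbounded factor, and an explicit multiscale Fourier search attains it.

## 1. Introduction

**Tracking fields with precessing spins.** A spin precession magnetometer converts a field into a frequency through $f_\mathrm{L}=\gamma B_0/2\pi$. For ³He the factor $\gamma$ is known so well that the statistical error of the field is that of the frequency estimate. The estimator must follow a drifting field while the signal-to-noise ratio (SNR) decays.

The established approach is least-squares fitting of short blocks [1], such as the sine-cos fit (SCF). Riebesehl et al. [2] replaced it with an EKS. In simulations with random-walk drift, they found a root mean squared error (RMSE) about half that of the best SCF. Their EKS falls behind the SCF at low SNR and very small drift, and its intervals require a block length tuned by simulation. Its distance from the optimum was left open.

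Related work provides limits and filters. Dilcher et al. [3] attain the Bayesian Cramér–Rao bound (BCRB) numerically for a constant frequency and track varying fields with an extended Kalman filter. Wang et al. [4] add noise adaptation. Roda-Salichs et al. [5] bound the tracking error of general quantum sensors by that of a linear model.

The combination of a phase-locked loop and a smoother is classical, as is its linearized analysis [6–8]. Picard, and Milheiro de Oliveira and Picard, proved efficiency results for related filters and smoothers in the limit of vanishing noise [9]. Our first contribution is a guarantee with explicit constants at finite noise, which includes loss of lock, signal decay and the ends of the record.

Weak spectral lines are commonly followed with hidden Markov models [10]. For a random walker seen in noisy images, Kim and Lamacraft [11] found, numerically and by a scaling argument, an RMSE proportional to the inverse square of the signal strength (see also [12]). Our second contribution is a proof of the analogous law for a precession signal, with matching upper and lower bounds. We know of no earlier such result for frequency tracking.

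## 2. Frequency estimation methods

### 2.1 The model

We consider the signal class of [2]: an exponentially decaying sinusoid with random-walk frequency in white Gaussian noise. We use its continuous-time baseband form. After demodulation at the nominal frequency $f_c$ and normalization of the noise,

$$dZ=a(t)e^{i\theta(t)}dt+dW,\qquad d\theta=\omega\,dt,\qquad d\omega=\sqrt q\,dB,\qquad 0\le t\le T. \tag{1}$$

Here $B$, $\operatorname{Re}W$ and $\operatorname{Im}W$ are independent standard Brownian motions, and $\omega=2\pi(f-f_c)$. The phase is the integral of the frequency, as in the state equation of [2]. In terms of the sampling rate $f_s$ and the initial SNR per sample,

$$q=8\pi^2D,\qquad J(t):=a(t)^2=f_s\,\mathrm{SNR}_0\,e^{-2t/T_2^*}.$$

The initial values $\theta(0)$ and $\omega(0)$ are independent centred Gaussians with variances $\sigma_\theta^2$ and $\sigma_\omega^2$. We define a smoothing time $\ell$ and the SNR $g$ collected during one dephasing time $q^{-1/3}$:

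$$\ell=(qJ)^{-1/4},\qquad g=Jq^{-1/3}.$$

The linearized stationary phase variance of a tracking loop is $\sqrt2\,g^{-3/4}$. We therefore call $g\approx1$ the phase-locking threshold.

### 2.2 The phase-locked smoother

The phase-locked smoother (PLS) converts the data into a close copy of the linear record

$$dU^\circ=a\theta\,dt+dV, \tag{2}$$

where $V$ is a standard Brownian motion independent of $\theta$.

Choose an upper bound $\bar q\ge q$. Let $\Sigma(t)$ be the Kalman–Bucy covariance of $(\theta,\omega)$ for (2) with drift strength $\bar q$. Put $p=\Sigma_{11}$ and $p_{\max}=\max_t p(t)$, and choose $\varepsilon$ such that

$$\int_0^T J\,p^3\,dt\le\varepsilon^2. \tag{3}$$

None of these quantities depends on the data. The PLS has three steps.

1. Starting from $\tilde\theta=\tilde\omega=0$, run the loop
$$dI=\operatorname{Im}(e^{-i\tilde\theta}dZ),\qquad d\tilde\theta=\tilde\omega\,dt+a\Sigma_{11}dI,\qquad d\tilde\omega=a\Sigma_{12}dI.$$
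2. Form $dU=a\tilde\theta\,dt+dI$ and apply to it the linear Kalman smoother of model (2).
3. Clip the frequency estimate to $\pm\sqrt{y\,v(t)}$, where $y=8/(9\varepsilon)$ and $v(t)=\sigma_\omega^2+\bar qt$.

For $\bar q=q$, steps 1 and 2 are the construction of [6–8]. Step 3 limits the cost of a loss of lock. There is no block length to choose.

### 2.3 The multiscale search

The multiscale search (MSS) needs no phase lock. It follows excess spectral power [13] from long windows down to short ones. To estimate $\omega(t)$, evaluate $g$ and $\ell$ at $t$ and set

$$\tau_0=q^{-1/3}\max(1,g^{-4}),\quad \tau_j=4^j\tau_0,\quad M_j=\Big\lceil\sqrt{q\tau_0^3}\,\Big\rceil(j+1)8^j,\quad w_j=\frac{2\pi M_j}{\tau_j}.$$

Let $u=t$ if $g\le1$ and $u=t-\ell$ otherwise. Let $n$ be the largest index with $\tau_n\le u$, or $n=-1$ if there is none. Put $\nu_{n+1}=0$ and repeat the following for $j=n,\dots,0$.

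1. Compute the Fourier coefficients $\tau_j^{-1/2}\int_{u-\tau_j}^u e^{-2\pi ims/\tau_j}dZ(s)$.
2. For each $\nu\in w_j\mathbb Z$ with $|\nu-\nu_{j+1}|\le3w_{j+1}$, sum their squared moduli over the $2M_j+1$ bins within $w_j$ of $\nu$.
3. Let $\nu_j$ be the candidate with the largest sum.

For $g\le1$ the estimate is $\nu_0$. For $g>1$ it is $\nu_0+(2/\ell)\arg(z_2\bar z_1)$, where $z_1$ and $z_2$ are the integrals of $e^{-i\nu_0s}dZ(s)$ over the two halves of $[u,t]$.

### 2.4 SCF and EKS as reference methods

The SCF fits one constant frequency per block. The EKS, with the process noise given in the main text of [2], models the frequency as an integrated random walk of constant strength $Q$. We give both methods their best tuning.

## 3. Comparing the methods with the best possible estimator

Let $\mathrm{MMSE}(t)$ be the smallest value of $\mathbb E(\hat\omega(t)-\omega(t))^2$ over all estimators based on the full record (1). Let $P(t)$ be the smoothing variance of $\omega(t)$ in the linear model (2). A phase shift $h(s)$ has Fisher information $\int Jh^2$ in both models, so the BCRB [6] reads

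$$\mathrm{MMSE}(t)\ \ge\ P(t)=\sup_h\frac{\dot h(t)^2}{h(0)^2/\sigma_\theta^2+\dot h(0)^2/\sigma_\omega^2+\int_0^T(\ddot h^2/q+Jh^2)\,ds}. \tag{4}$$

For $q=0$ the supremum runs over affine $h$. The following results are proved in the supplementary material.

### 3.1 Results

**Theorem 1.** *Suppose (3) holds with $\varepsilon\le1/20$. For every $0\le q\le\bar q$ and $0\le t\le T$,*

$$\mathbb E\big(\hat\omega_{\rm PLS}(t)-\omega(t)\big)^2\le\Big(1+\frac{p_{\max}}2+20\varepsilon^2\Big)^2P(t)+\frac{18\,v(t)}{\varepsilon}\,e^{-4/(9\varepsilon)}. \tag{5}$$

*Moreover, the laws of $(\theta,U)$ and $(\theta,U^\circ)$ differ by at most $1.25\,\varepsilon$ in total variation.*

Equations (4) and (5) compare the PLS with every competing estimator. The second statement concerns uncertainties: any interval or simultaneous band computed from $U$ has the coverage it would have in the linear Gaussian model, to within $1.25\,\varepsilon$. Since $U$ is constructed from $\bar q$ alone, this includes procedures that estimate $D$ from the same record.

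Errors in a prior calibration have a controlled cost.

**Proposition 1.** *Suppose the true amplitude is $(1+\kappa(t))a(t)$, with deterministic $|\kappa|\le\kappa_0<1/2$, and step 2 uses $\lambda q$ in place of $q$ for a fixed $\lambda>0$. Assume $\varepsilon'=(1+\kappa_0)(1-2\kappa_0)^{-3}\varepsilon\le1/20$, and use $\varepsilon'$ in step 3. Then (5) holds with $\varepsilon'$ in the last term and with the factor of $P(t)$ replaced by*

$$\frac{(1+\lambda)^2}{4\lambda}\left(\frac{1+2.2\,\varepsilon'}{1-2\kappa_0}\right)^2 .$$

For example, misjudging $D$ by a factor of two contributes about 6% to this RMSE bound.

Theorem 1 requires a signal well above threshold. The next result holds on both sides of it.

**Theorem 2.** *There are universal constants $c,C>0$ such that, whenever $q>0$, $\tau_0\le\min(t,T_2^*)$ and $\sigma_\omega^2\le qt$,*

$$c\left(\frac{q^{3/4}}{J(t)^{1/4}}+\frac{q^2}{J(t)^4}\right)\le\mathrm{MMSE}(t)\le\mathbb E\big(\hat\omega_{\rm MSS}(t)-\omega(t)\big)^2\le C\left(\frac{q^{3/4}}{J(t)^{1/4}}+\frac{q^2}{J(t)^4}\right). \tag{6}$$

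The conditions say that the shortest search window fits within the elapsed time and the decay time, and that the initial frequency uncertainty does not exceed the accumulated drift.

For an undamped signal, (6) shows that the frequency can be tracked at every positive SNR with an error that stays bounded in time. Below threshold, however, $\mathrm{MMSE}/P$ is at least of order $g^{-15/4}$. Error bars of the size predicted by the linear theory then understate the RMSE of every estimator by a diverging factor.

## 4. Application to a ³He magnetometer

From [2] we take $f_s=500$ Hz, $T_2^*=3142$ s and $T=10\,800$ s. An amplitude of 50 pT and a noise level of 10 pT give $J(0)=6250\ \mathrm{s^{-1}}$. The reported optimal SCF block of about 200 s corresponds to $D\approx4\times10^{-11}\ \mathrm{Hz^2/s}$, so we take $\bar q=3.2\times10^{-9}\ \mathrm{s^{-3}}$. We assume $\sigma_\theta=0.03$ and $\sigma_\omega=0.06\ \mathrm{s^{-1}}$, roughly the precision that one second of this signal provides.

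Then (3) holds with $\varepsilon=0.015$, and $p_{\max}\le2.9\times10^{-3}$ (supplementary material S3.1). For every $D\le4\times10^{-11}\ \mathrm{Hz^2/s}$ and every $t$, the error in $f$ satisfies

$$\mathrm{RMSE}_{\rm PLS}(t)^2\le\big(1.006\ \mathrm{RMSE}_{\rm optimal}(t)\big)^2+(0.13\ \mu\mathrm{Hz})^2. \tag{7}$$

At the largest of these drifts, the optimal RMSE is about 20–50 µHz away from the ends of the record. The $1\sigma$ intervals from step 2 cover the true frequency with probability $(68.3\pm1.9)\%$.

**Table 1.** RMSE over the record, divided by the optimum. The SCF and EKS values are leading-order calculations (S3.2). The PLS values are bounds from Theorem 1, apart from its additive term.

| Estimator | $D=4\times10^{-11}\ \mathrm{Hz^2/s}$ | $D=0$ |
|---|---|---|
| SCF, best fixed block (one block at $D=0$) | 1.78 | 1.44 |
| SCF, block adapted to the SNR | 1.57 | – |
| EKS, best $Q$ | 1.03 | behind the SCF in [2] |
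| PLS (with $\bar q=0$ at $D=0$) | ≤ 1.006 | ≤ 1.002 |

With drift, the gain over a perfectly tuned EKS is only a few percent, and (7) shows that essentially no further gain is possible. The factor 1.78 is of the size observed in [2]. At zero drift, where the EKS loses its advantage, the PLS improves on the one-block SCF by a factor of 1.44.

This record ends at $g\approx4\times10^3$. The weak-signal part of Theorem 2 therefore concerns weaker signals, longer records or less stable fields.

## 5. Conclusion

We have shown that a phase-locked smoother tracks a realistic ³He signal within a fraction of a percent of the best possible accuracy, with valid uncertainty intervals. Below the phase-locking threshold, the optimal mean squared error changes from an $\mathrm{SNR}^{-1/4}$ law to an $\mathrm{SNR}^{-4}$ law, and a multiscale search attains both up to constants.

The guarantees concern model (1). Unlike the self-tuning EKS, the error bounds assume a calibrated envelope and drift strength, with errors in the PLS calibration covered by Proposition 1. The constants in Theorem 2 are not optimized, and the sharp weak-signal constant remains open.

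## Data availability statement

This work is analytical. No data were generated and no simulations were run.

# Supplementary material

## S1. Mathematical details on the phase-locked smoother

### S1.1 Exact decomposition

Put $\delta=\theta-\tilde\theta$ and $V(t)=\int_0^t\operatorname{Im}(e^{-i\tilde\theta}dW)$. Work in the filtration in which the whole path $\theta$ is known at time zero. There $V$ is a continuous martingale with quadratic variation $t$. By Lévy's theorem it is a Brownian motion independent of $\theta$. Using this $V$ in (2), we have exactly

$$dU=dU^\circ+r\,dt,\qquad r=a(\sin\delta-\delta),\qquad |r|\le a|\delta|^3/6.$$

Write $R(t)^2=\int_0^tr^2ds$, and let $\|\cdot\|$ be the norm of $L^2[0,T]$.

Suppose a linear estimator $\int k\,dU^\circ$ has mean squared error $m$. The term $\int k\,dV$ is independent of the rest of its error, so $\|k\|^2\le m$. Replacing $U^\circ$ by $U$ therefore changes the estimate by at most $\sqrt m\,\|r\|$.

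The loop is the Kalman–Bucy filter driven by $U$, because $dI=dU-a\tilde\theta\,dt$. Let $\delta^\circ$ be the phase error of the same filter driven by $U^\circ$. It is centred Gaussian, and its variance is nondecreasing in $q$ and equals $p$ at $q=\bar q$. Since the filter is causal,

$$|\delta(t)-\delta^\circ(t)|\le\sqrt{p(t)}\,R(t). \tag{S1}$$

### S1.2 Size of the nonlinear remainder

Define $Y\ge0$ by $Y^6=\varepsilon^{-2}\int_0^TJ(\delta^\circ)^6dt$. The measure $\varepsilon^{-2}Jp^3dt$ has mass at most one. Jensen's inequality thus gives

$$\mathbb EY^{2m}\le(2m-1)!!\le\sqrt2\,(2m/e)^m\qquad(m\ge3).$$

Let $G=\{Y^2<y\}$. Markov's inequality with $m=\lfloor y/2\rfloor$ gives $\Pr(G^c)\le4e^{-y/2}$.

By (S1) and the triangle inequality in $L^6(J\,ds)$ on $[0,t]$,

$$R(t)\le\frac\varepsilon6\big(Y+R(t)\big)^3.$$

On $G$ this excludes $R(t)=Y/2$, since the right side would be $\frac9{16}\varepsilon Y^3<Y/2$. As $R$ is continuous and starts at zero, on $G$ we obtain

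$$R(T)<Y/2\qquad\text{and hence}\qquad R(T)\le\tfrac9{16}\varepsilon Y^3. \tag{S2}$$

Set $r^\circ=a(\sin\delta^\circ-\delta^\circ)$. Then $\mathbb E\|r^\circ\|^2\le15\varepsilon^2/36$. The bound $|\cos x-1|\le x^2/2$, together with (S1), (S2) and Hölder's inequality, gives on $G$

$$\|r-r^\circ\|\le\frac\varepsilon2\big(Y+R(T)\big)^2R(T)\le\tfrac{81}{128}\varepsilon^2Y^5. \tag{S3}$$

### S1.3 Proof of Theorem 1

Fix $t$ and write $P=P(t)$. Let $k$ be the kernel of the linear smoother and $e=\omega(t)-\int k\,dU^\circ$. Then $\mathbb Ee^2=P$ and $\|k\|^2\le P$. Before clipping, the error of the PLS is

$$-e+\int kr^\circ ds+\int k(r-r^\circ)\,ds.$$

The error $e$ is orthogonal to $U^\circ$. This implies $a(s)\operatorname{Cov}(e,\theta(s))=k(s)$ and $\operatorname{Cov}(e,\delta^\circ(s))=\operatorname{Cov}(e,\theta(s))$. Gaussian integration by parts then gives

$$\mathbb E[e\,r^\circ(s)]=-k(s)\big(1-\exp[-\tfrac12\operatorname{Var}\delta^\circ(s)]\big).$$

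Hence $|\mathbb E[e\int kr^\circ]|\le Pp_{\max}/2$, and

$$\mathbb E\Big(-e+\int kr^\circ ds\Big)^2\le P\big(1+p_{\max}+\tfrac5{12}\varepsilon^2\big).$$

By (S3), the remaining term restricted to $G$ has root mean square at most $\frac{81}{128}\sqrt{945}\,\varepsilon^2\sqrt P\le19.5\,\varepsilon^2\sqrt P$. By Minkowski's inequality, the unclipped mean squared error restricted to $G$ is at most the first term of (5).

For the clipped estimate there are three cases.

- On $G\cap\{\omega^2\le yv\}$, clipping cannot increase the error.
- On $G^c\cap\{\omega^2\le yv\}$, the squared error is at most $4yv$. This contributes at most $16yv\,e^{-y/2}$.
- On $\{\omega^2>yv\}$, it is at most $4\omega^2$. This contributes at most $4yv\,e^{-y/2}$, because a standard Gaussian $\xi$ satisfies $\mathbb E[\xi^2;\xi^2>y]\le ye^{-y/2}$ for $y\ge6$.

Since $20y\le18/\varepsilon$, this proves (5).

For the total variation bound, set $r$ to zero once $R$ reaches $\sqrt y/2$. By (S2), this does not change $U$ on $G$. For $\varepsilon\le1/20$, the stopped remainder $r^*$ satisfies

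$$\mathbb E\|r^*\|^2\le15\big(\tfrac9{16}\big)^2\varepsilon^2+ye^{-y/2}\le5.75\,\varepsilon^2.$$

By Girsanov's theorem, the law of $(\theta,U^\circ+\int r^*)$ has relative entropy at most $\frac12\mathbb E\|r^*\|^2$ with respect to that of $(\theta,U^\circ)$. Pinsker's inequality bounds their total variation distance by $1.2\,\varepsilon$. Adding $\Pr(G^c)\le0.02\,\varepsilon$ completes the proof. ∎

### S1.4 Proof of Proposition 1

*Drift error.* Represent errors of linear estimators in (2) as vectors in the Hilbert space spanned by $\theta(0),\omega(0),B,V$, with norm $|\cdot|$. Replacing $q$ by $\lambda q$ changes the squared norm to $\langle x,Mx\rangle$, where $M$ has eigenvalues $1$ and $\lambda$. Let $e_\lambda$ be the error of the smoother tuned to $\lambda q$. Its orthogonality relation gives

$$\langle e_\lambda,Me_\lambda\rangle=\langle e_1,Me_\lambda\rangle\le\sqrt P\,|Me_\lambda|.$$

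Kantorovich's inequality, $|x||Mx|\le\frac{1+\lambda}{2\sqrt\lambda}\langle x,Mx\rangle$, now yields $|e_\lambda|\le\frac{1+\lambda}{2\sqrt\lambda}\sqrt P$.

*Amplitude error.* The decomposition becomes

$$dU=dU^\circ+\kappa a\delta\,dt+(1+\kappa)a(\sin\delta-\delta)\,dt.$$

First omit the last term, which leaves a linear loop. For a process $X$ define $N(X)=\sup_{\|k\|\le1}[\mathbb E(\int kX\,ds)^2]^{1/2}$. Let $\mathcal T$ be the linear operator that maps the filter input to $a\tilde\theta$.

The innovation $a\delta^\circ dt+dV$ is white for $q=\bar q$ and has no larger covariance for $q\le\bar q$. Hence $N(a\delta^\circ)\le2$. Its noise part is $(1-\mathcal T)dV$, so $\|1-\mathcal T\|\le1$ and $\|\mathcal T\|\le2$. The identity $a\delta=a\delta^\circ-\mathcal T(\kappa a\delta)$ then gives $N(a\delta)\le2/(1-2\kappa_0)$. Since a kernel norm is at most the corresponding RMSE, the RMSEs of the loop and of the smoother grow by at most the factor

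$$1+\kappa_0N(a\delta)\le(1-2\kappa_0)^{-1}.$$

The omitted term enters this linear loop exactly as $dV$ does. Thus (S1) and (S2) apply with $p/(1-2\kappa_0)^2$ in place of $p$ and $\varepsilon'$ in place of $\varepsilon$. On $G$ the RMSE grows by at most a further factor $1+\frac9{16}\sqrt{15}\,\varepsilon'\le1+2.2\,\varepsilon'$. Clipping is treated as in S1.3. ∎

## S2. Mathematical details on Theorem 2

Rescale time so that $q=1$, and write $J=J(t)=g$. Then $\ell=J^{-1/4}$ and $\tau_0=\max(1,J^{-4})$. We must show that the error is of order $\ell$ for $J>1$ and of order $\tau_0$ for $J\le1$. The letters $c,C$ denote universal constants that may change between occurrences.

### S2.1 Lower bound

For $J>1$, insert $h(s)=\ell\,\phi((s-t)/\ell)$ in (4), with a fixed smooth $\phi$ supported in $(-1,1)$ and $\phi'(0)=1$. On the support $J(s)\le e^2J$. The denominator is therefore at most $C/\ell$, so $\mathrm{MMSE}\ge c\ell$.

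Now let $J\le1$ and $\tau=c_0J^{-4}$, with $c_0\le1$ fixed below. We show that the data in $(t-\tau,t+\tau)$ carry only a bounded amount of information about $\omega(t)$.

*Reduction.* Extend the record if necessary, and raise the squared amplitude in this window to $\bar J=e^2J$. This can only help, since attenuation and added noise reproduce the original data. Also reveal the path $(\theta,\omega)$ outside the window.

Given that path, $(\theta(t),\omega(t))$ is Gaussian with precision matrix $\operatorname{diag}(24/\tau^3,8/\tau)$. Let $\mathcal I$ be the conditional mutual information between $\omega(t)$ and the window data. The Gaussian maximum-entropy inequality gives

$$\mathrm{MMSE}\ge\frac\tau8\,e^{-2\mathcal I}. \tag{S4}$$

Condition further on $(\theta(t),\omega(t))$. Then $\mathcal I$ is at most the mean relative entropy of the conditional data law with respect to pure noise. The two half-windows are now independent. On each, the relative entropy is at most $\log\chi$, where $\chi$ is the second moment of the likelihood ratio under pure noise. Thus $\mathcal I\le2\log\chi$, with

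$$\chi=\mathbb E\exp\Big(\bar J\int_0^\tau\cos\psi\,ds\Big).$$

Here $\psi$ is the difference of two independent phase paths with the same end states. Its derivative $x=\dot\psi$ is a Brownian motion of variance rate 2, conditioned on $(\psi,x)=(0,0)$ at both ends.

Apply Cauchy–Schwarz to the two halves of $[0,\tau]$ and use time-reversal symmetry. On $[0,\tau/2]$, the conditioned law has density at most 4 relative to the unconditioned law started at $(0,0)$. Indeed, this density is a ratio of Gaussian transition densities over times $\tau/2$ and $\tau$, and their covariance determinant is proportional to the fourth power of time. With $\beta=2\bar J$,

$$\chi\le4\,\mathbb E_{\rm free}\exp\Big(\beta\int_0^{\tau/2}\cos\psi\,ds\Big). \tag{S5}$$

*The oscillatory integral.* The unconditioned process has generator $\mathcal L=x\partial_\psi+\partial_x^2$. Define

$$H(x)=\int_0^\infty e^{ixs-s^3/3}ds,\qquad F(\psi,x)=\operatorname{Re}\big(e^{i\psi}H(x)\big).$$

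Since $H''+ixH=-1$, we have $\mathcal LF=-\cos\psi$. Also $|H|\le H(0)<2$, and Plancherel's theorem gives $\int|H'|^2dx=2\pi\int_0^\infty s^2e^{-2s^3/3}ds=\pi$. Itô's formula yields

$$\int_0^{\tau/2}\cos\psi\,ds\le4+\mathcal M,\qquad\langle\mathcal M\rangle\le2\int_0^{\tau/2}|H'(x_s)|^2ds,$$

where $\mathcal M$ is the terminal value of a continuous martingale starting at zero. By Cauchy–Schwarz, $\mathbb Ee^{\beta\mathcal M}\le(\mathbb Ee^{2\beta^2\langle\mathcal M\rangle})^{1/2}$.

The density of $x_s$ is at most $(4\pi s)^{-1/2}$ for every starting point. Therefore

$$\sup_x\mathbb E_x\int_0^{\tau/2}4\beta^2|H'(x_s)|^2ds\le4\beta^2\sqrt{\pi\tau/2}=16e^4\sqrt{\pi c_0/2}.$$

Fix $c_0$ so that the right side equals $1/2$. Khasminskii's lemma [14] states that if a time integral of a nonnegative function of a Markov process has mean at most $\alpha<1$ from every starting point, its exponential has mean at most $1/(1-\alpha)$. Hence $\mathbb Ee^{\beta\mathcal M}\le\sqrt2$.

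By (S5), $\chi\le4\sqrt2\,e^{4\beta}\le C$. Equation (S4) now gives $\mathrm{MMSE}\ge cJ^{-4}$. ∎

In the linear model, a straight-line fit on $[t-\ell,t]$ gives $P\le C\ell$. This proves the ratio $g^{-15/4}$ stated after Theorem 2.

### S2.2 Upper bound

The definitions and hypotheses give

$$2\pi\le\frac{w_j}{(j+1)\sqrt{\tau_j}}\le4\pi,\qquad2\le\frac{w_{j+1}}{w_j}\le4,\qquad J\tau_0\ge1,\qquad J^2\sqrt{\tau_0}\ge1,\qquad T_2^*\ge1.$$

*Concentration of the signal.* Fix a level $j\le n$ and omit the index on $\tau,w,M$. By the reflection principle, outside an event of probability $Ce^{-cj^2}$ we have $|\omega(s)-\omega(u)|\le w/20$ throughout $[u-\tau,u]$.

Let $\mu$ be the Fourier frequency nearest to $\omega(u)$. On the window put $S(s)=a(s)e^{i(\theta(s)-\mu s)}$, with energy $E=\int|S|^2\ge J\tau$. Then

$$\max a^2\le(1/\tau+2/T_2^*)E\le3E,\qquad\|\dot S\|\le(5+w/20)\sqrt E.$$

Integration by parts bounds the Fourier coefficient of $S$ at frequency $\Omega\neq0$ by $(2\tau^{-1/2}\max a+|b_\Omega|)/|\Omega|$, where $b_\Omega$ is the coefficient of $\dot S$. By Parseval's identity, the coefficients with $|\Omega|>w/4$ have Euclidean norm at most $(\frac15+Cw^{-1/2})\sqrt E$. Their energy is thus at most $E/4$ for all $j\ge j_0$, with $j_0$ universal.

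The other bins lie within $w/2$ of $\omega(u)$. The band around the lattice point $\nu^*$ nearest to $\omega(u)$ therefore contains signal energy at least $3E/4$. Every band centred more than $2w$ from $\omega(u)$ contains at most $E/4$.

*Noise.* Given $\theta$, each band sum is noncentral chi-squared with $d=4M+2$ degrees of freedom and noncentrality $\Lambda\le E$. Such a variable deviates from its mean $d+\Lambda$ by at least $2\sqrt{(d+2\Lambda)z}+2z$ with probability at most $2e^{-z}$ [15]. A deviation of at least $E/4$ thus has probability at most $2\exp[-c\min(E,E^2/d)]$. Here

$$E\ge4^j,\qquad E^2/d\ge\frac{2^j}{12(j+1)}.$$

There are at most 41 lattice points within $5w_{j+1}$ of $\omega(u)$. Call level $j$ *bad* if $j<j_0$, if the drift bound fails, or if one of these band sums deviates by at least $E/4$. This event does not involve the earlier choices of the search, and it has probability at most $Ce^{-cj^2}$.

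*Descent.* Suppose $|\nu_{j+1}-\omega(u)|\le2w_{j+1}$ and level $j$ is not bad. Then $\nu^*$ is a candidate, and it beats every candidate more than $2w_j$ from $\omega(u)$. Hence $|\nu_j-\omega(u)|\le2w_j$.

Assume first that $|\omega(u)|\le2w_{n+1}$. If no level is bad, the error is at most $2w_0$. If $j$ is the highest bad level, it is at most $2w_{j+1}+3\sum_{i\le j+1}w_i\le8w_{j+1}$.

If instead $|\omega(u)|>2w_{n+1}$, the error is at most $4|\omega(u)|$. Since $\operatorname{Var}\omega(u)\le2t\le4\tau_{n+1}$, this case contributes at most $C\tau_{n+1}^3e^{-c(n+2)^2}$ to the sixth moment. Altogether,

$$\mathbb E\big(\nu_0-\omega(u)\big)^6\le C\tau_0^3\sum_{j\ge0}(j+2)^6\,64^je^{-cj^2}\le C\tau_0^3. \tag{S6}$$

For $J\le1$ this proves the upper bound.

*Refinement for $J>1$.* Now $\tau_0=1$ and $\ell<1$. Put $x=\omega(u)-\nu_0$ and $h=\ell/2$. The noise and drift increments after $u$ are independent of the history up to $u$, which determines $x$ and $\nu_0$.

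Let $z_1^0,z_2^0$ be the block integrals without noise and with the frequency frozen at $\omega(u)$. Then $z_2^0=e^{(ix-1/T_2^*)h}z_1^0$. If $|x|h\le1$, each $|z_i^0|$ is at least $\cos(1/2)$ times the integral of $a$ over its block.

The largest phase departure caused by drift on $[u,t]$ has mean square at most $C\ell^3$. On $\{|x|h\le1\}$ we therefore have $z_i=z_i^0(1+\zeta_i)$, with conditional moments

$$\mathbb E|\zeta_i|^2\le C\big(\ell^3+1/(J\ell)\big)\le C\ell^3.$$

Since $|\arg(1+\zeta)|\le\pi|\zeta|$ and $|xh|\le1$, it follows that $|\arg(z_2\bar z_1)-xh|\le2\pi(|\zeta_1|+|\zeta_2|)$. This case contributes at most $C\ell$ to $\mathbb E(\hat\omega-\omega(u))^2$.

If $|x|h>1$, the error is at most $(1+\pi)|x|$. By (S6), this case contributes at most $Ch^4\,\mathbb Ex^6\le C\ell$. Finally, $\mathbb E(\omega(t)-\omega(u))^2=\ell$. ∎

## S3. Constants used in Section 4

### S3.1 Bounds on $p$ and $\varepsilon$

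In model (2), estimate $\theta(t)$ by a straight-line fit over the preceding time $h\le t$. The weight at lag $s$ is $(4-6s/h)/h$. Its noise variance is at most $4/(J(t)h)$, and its drift variance is $\bar qh^3\int_0^1s^2(1-s)^4ds=\bar qh^3/105$. The Kalman filter does at least as well. With $\ell$ evaluated at $\bar q$, the choice $h=\min(t,140^{1/4}\ell)$ gives

$$p(t)\le\frac{16}{3J(t)\min(t,\,140^{1/4}\ell(t))}.$$

In addition, $p(t)$ is at most the prior variance $\sigma_\theta^2+\sigma_\omega^2t^2+\bar qt^3/3$.

Here $J(T)=6.46\ \mathrm{s^{-1}}$ and $\ell(T)=83.4$ s. The condition $t\le140^{1/4}\ell(t)$ holds only for $t<53$ s, where $J\ge6040\ \mathrm{s^{-1}}$.

| Range | Bound on $p$ | Bound on $\int Jp^3dt$ |
|---|---|---|
| $t\le0.5$ s | $1.81\times10^{-3}$ | $1.9\times10^{-5}$ |
| $0.5\ \mathrm s<t\le140^{1/4}\ell$ | $16/(3Jt)\le1.8\times10^{-3}$ | $0.9\times10^{-5}$ |
| Later times | $1.551/(J\ell)\le2.9\times10^{-3}$ | $\dfrac{0.4\times1.551^3\,T_2^*}{J(T)^2\ell(T)^3}\le1.94\times10^{-4}$ |

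The sum is below $0.015^2$. The last term of (5) is then below $6\times10^{-13}\ \mathrm{s^{-2}}$, which gives (7).

For $\bar q=0$, use $p\le4/(Jt)$ after 0.5 s. This gives $\varepsilon=0.005$ and $p_{\max}\le1.8\times10^{-3}$, with an additive term below $10^{-37}\ \mathrm{s^{-2}}$.

### S3.2 Leading-order errors of the reference methods

These calculations linearize about the true phase. For $D>0$ they also treat $J$ as locally constant and ignore the ends of the record. The theorems do not rely on them.

*Optimum.* The classical smoothing formula [6] gives

$$P=\frac1{2\pi}\int\frac{q\Omega^2}{\Omega^4+qJ}\,d\Omega=2^{-3/2}q^{3/4}J^{-1/4}.$$

*SCF.* On a block of length $\tau$, the SCF returns the least-squares slope of the phase, with noise variance $12/(J\tau^3)$. The frequency varies about its block mean with mean square $q\tau/6$. The parabolic weighting of the slope adds $q\tau\int_0^1s^2(1-s)^2(1-2s)^2ds=q\tau/210$. The total is $12/(J\tau^3)+6q\tau/35$, which is smallest at $\tau=210^{1/4}\ell$.

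*EKS.* For short blocks, its phase transfer function is $K=[1+(\Omega/b)^6]^{-1}$ with $b=(QJ)^{1/6}$. Its mean squared error is

$$\frac1{2\pi}\int\Big[\frac{q(1-K)^2}{\Omega^2}+\frac{\Omega^2K^2}{J}\Big]d\Omega=\frac{5q}{18b}+\frac{b^3}{12J}.$$

*Time averages.* Let $m_\alpha$ be the average of $e^{2\alpha t/T_2^*}$ over the record. Then $m_{1/6}=1.872$, $m_{1/4}=2.663$, $m_{1/2}=8.758$ and $m_1=140.6$. In units of $q^{3/4}J(0)^{-1/4}$, the optimized mean squared errors are:

| Estimator | Mean squared error |
|---|---|
| Optimum | $0.3536\,m_{1/4}$ |
| EKS, best constant $Q$ | $0.3607\,m_{1/6}^{3/4}m_{1/2}^{1/4}$ |
| SCF, adapted block | $0.8701\,m_{1/4}$ |
| SCF, best fixed block | $0.8701\,m_1^{1/4}$ |

The best fixed block is $(210\,m_1/(qJ(0)))^{1/4}$, which equals 197 s at $D=4\times10^{-11}\ \mathrm{Hz^2/s}$.

*Zero drift.* Linearizing the maximizer of $|\int e^{-i\nu s}dZ|$ gives the one-block SCF variance

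$$\frac{\int_0^T(s-\bar s)^2ds}{\big[\int_0^Ta\,(s-\bar s)^2ds\big]^2},\qquad\bar s=\frac{\int as\,ds}{\int a\,ds}.$$

In units of $1/(J(0)T_2^{*3})$ this equals 17.4. The optimum is $[\int Js^2-(\int Js)^2/\int J]^{-1}$, which equals 8.42 in the same units. The ratio of the RMSEs is 1.44.
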